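\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cind}{\mathcal{C}_{\mathsf{ind}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{A Short Translation from Abstract Cyclic Proofs to Inductive Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Translation from Cyclic to Inductive Proofs}
\institute{}
\maketitle

\begin{abstract}
Grotenhuis and Otten proved that every proof in an abstract cyclic proof
system can be translated into intuitionistic multi-sorted predicate logic
with well-founded induction. We give a short, self-contained proof of this
theorem in the same generality. The main step is to show that the induction
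schemes of finitely many relations imply the induction scheme of their union,
provided that this union is transitive. We derive this in pure intuitionistic
first-order logic by iterating a variant of L\"ob's axiom, and apply it to the
composites of the size-change graphs in the cyclic proof. The argument uses no
annotations, no unfolding, no coding of sequences, and neither Ramsey's
theorem nor K\"onig's lemma.
\end{abstract}

\section{Introduction}

A \emph{cyclic proof} may refer back to its own earlier steps, as long as some
quantity decreases infinitely often along each infinite path. An
\emph{inductive proof} is a finite tree, in which every appeal to
well-foundedness is made through an induction rule. To turn the former into
the latter, one has to find induction formulas that the cyclic proof never
mentions. Grotenhuis \& Otten~\cite{GO} showed that this can be done for any
cyclic system $\cC$ whose soundness condition is size-change
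termination~\cite{LJB}. Their target system $\Cind$ is weak: it is
intuitionistic, it has no arithmetic, and its well-founded orders need not be
linear. Two lines of earlier work are relevant here.

\paragraph{Translation by unfolding.}
Sprenger \& Dam~\cite{SD} rearrange a cyclic proof until its cycles are nested
in the way that inductions are. Leigh \& Wehr~\cite{LW} adapted this method to
arithmetic, and Grotenhuis \& Otten extended it to the abstract setting. They
annotate the proof with stacks of names in the style of Safra's construction,
extract a reset proof, unfold it to respect an induction order, and verify that
the result is `well-organized'. Only then are the cycles replaced by
inductions. Most of the effort goes into preparing the cyclic proof.

\paragraph{Translation by transition invariants.}
In the presence of arithmetic, one can instead formalize a soundness argument,
as was done by Simpson~\cite{Simpson} and by Berardi \&
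Tatsuta~\cite{BTclassical,BTint}. The latter associate a relation with each
path through the proof, and then prove induction for the union of these
relations. For this they need the termination theorem of Podelski \&
Rybalchenko~\cite{PR}: a transitive relation that is covered by finitely many
well-founded relations is well-founded (see also Geser~\cite{Geser} and Blass
\& Gurevich~\cite{BG}). The usual proof of this theorem goes through Ramsey's
theorem. The intuitionistic proofs of~\cite{VCW,BS} use inductively defined or
second-order notions, and the one in~\cite{BTint} codes Erd\H{o}s trees and
Kleene--Brouwer orders in Heyting arithmetic, for decidable relations. None of
these tools is available in $\Cind$.

\paragraph{Contribution.}
We show that the second approach can do without these tools:
\begin{enumerate}
  \item We prove the termination theorem, as a statement about induction
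  schemes, in pure intuitionistic first-order logic
  (Proposition~\ref{prop:union}). The proof takes two paragraphs.
  \item We deduce the main theorem of Grotenhuis \& Otten
  (Theorem~\ref{thm:main}), without assuming any other result on cyclic proofs
  or termination.
\end{enumerate}
The plan of the second part is that of Berardi \& Tatsuta~\cite{BTint}, and
the closure of size-change graphs under composition is due to Lee, Jones \&
Ben-Amram~\cite{LJB}; see~\cite{HJP} for its relation to transition
invariants. What is new, to our knowledge, is the proof in the first part. It
replaces a predicate $P$ by `$P$ follows from its induction hypothesis', once
for each of the relations. This step is justified by a variant of L\"ob's
axiom, whose connection with well-foundedness is
classical~\cite{Boolos,DMS}. For unions of two relations, a calculational
proof was given by Doornbos \& von Karger~\cite{DvK}.

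\paragraph{Structure of the article.}
Sections~\ref{sec:cyclic} and~\ref{sec:inductive} recall the systems $\cC$ and
$\Cind$, and Section~\ref{sec:idea} illustrates the method. The proof itself
occupies two sections: Section~\ref{sec:translation} reduces the main theorem
to the statement about transitive unions, and Section~\ref{sec:union} proves
that statement.

\section{Abstract cyclic proof systems}\label{sec:cyclic}

The setting of this section and the next is that of~\cite{GO}.

\begin{definition}[size-change graph]
A \emph{size-change graph} $G:X\to Y$ between finite sets is a set of edges,
each of the form $(i\ge j)$ (\emph{preserving}) or $(i>j)$
(\emph{progressing}) with $i\in X$ and $j\in Y$. Given graphs
$G_l:X_l\to X_{l+1}$ for $l<\omega$, a \emph{trace} is an infinite path that
starts in some $X_l$ and follows one edge from each of $G_l,G_{l+1},\dots$ in
turn. The sequence of graphs is \emph{progressing} if some trace follows
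infinitely many progressing edges.
\end{definition}
The \emph{composite} $GH$ of $G:X\to Y$ and $H:Y\to Z$ has an edge from $i$ to
$k$ for every edge from $i$ to some $j$ in $G$ that is followed by an edge
from $j$ to $k$ in $H$. This edge is progressing if either of the two is, and
preserving otherwise. (So $i$ and $k$ may be joined by edges of both kinds.)
Composition is associative, and we write $G^k$ for the $k$-fold composite.

\begin{definition}[cyclic proof system]
A \emph{cyclic proof system} $\cC$ has sets of \emph{sorts},
\emph{judgments} and \emph{rules}. Each judgment $A$ comes with a finite list
of sorts $\Ob(A)$, its \emph{trace objects}. Each rule has a conclusion $A$, a
finite list of premises $A'_0,\dots,A'_{p-1}$, and for every $i<p$ a
size-change graph $G_i$ from the positions of $\Ob(A)$ to the positions of
$\Ob(A'_i)$, whose edges only join positions of equal sort.
\end{definition}

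\begin{definition}[proof]
A \emph{derivation} is a possibly infinite ordered tree labelled by rules, in
which the conclusions at the children of a node are the premises at that node.
It is a \emph{$\cC$-proof} of the conclusion at its root if it has finitely
many subderivations up to isomorphism (\emph{regularity}), and the graphs along
each infinite branch form a progressing sequence (\emph{soundness condition}).
\end{definition}

\begin{example}\label{ex:run}
Let $h$ be the function on pairs of binary trees that returns $1$ if either
input is a leaf, and otherwise satisfies
\[
  h(\node(a,b),\node(c,d))=h(a,b)+h(c,d).
\]
Its termination is modelled by one judgment $A$ with two trace objects, and
one rule that concludes $A$ from two copies of $A$. The graphs record that the
inputs of the $i$th call are proper subtrees of the $i$th input:
\[
  G_0=\{(0>0),(0>1)\},\qquad G_1=\{(1>0),(1>1)\}.
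\]
The unique derivation of $A$ is a proof, since along any branch there is a
trace that enters each occurrence of $G_i$ at position $i$.
\end{example}

\section{The induced inductive proof system}\label{sec:inductive}

Fix a cyclic proof system $\cC$. The language of $\Cind$ has the sorts of
$\cC$, a binary relation symbol $<$ on each sort, and for each judgment $A$ a
relation symbol $A$ of arity $\Ob(A)$. We abbreviate $a<b\lor a=b$ by
$a\le b$. For a size-change graph $G$, the expression
$\ol x\gtrsim_G\ol y$ stands for the inequalities $x_i>y_j$ with $(i>j)\in G$
and $x_i\ge y_j$ with $(i\ge j)\in G$; inside a formula we take their
conjunction.

Sequents have the form $\cX;\Gamma\vdash\delta$, where $\cX$ declares the
variables and their sorts. Proofs in $\Cind$ are finite. They use the natural
deduction rules of intuitionistic multi-sorted predicate logic with equality
(including cut and weakening), a rule stating that each $<$ is transitive, and
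the induction rule
\[
  \frac{\cX,x:S;\ \Gamma,\
    \forall_{x':S,\cX}\,(x'<x\to(\Gamma\to\delta)[x'/x])\vdash\delta}
    {\cX,x:S;\ \Gamma\vdash\delta}\ \mathrm{ind}_x.
\]
In addition, a rule $r$ of $\cC$ with conclusion $A$, premises $A'_i$ and
graphs $G_i$ gives the rule
\[
  \frac{\cX,\ \ol x:\Ob(A),\ \ol y:\Ob(A'_i);\ \Gamma,\
    \ol x\gtrsim_{G_i}\ol y\vdash A'_i(\ol y)\qquad\text{for each }i<p}
    {\cX,\ \ol x:\Ob(A);\ \Gamma\vdash A(\ol x)}\ r.
\]
We will reason informally inside $\Cind$. By transitivity of $<$ and a case
distinction on each $\le$, it proves
\begin{equation}\label{eq:comp}
  \ol x\gtrsim_G\ol y\ \land\ \ol y\gtrsim_H\ol z
  \ \to\ \ol x\gtrsim_{GH}\ol z.
\end{equation}

\section{General idea and case studies}\label{sec:idea}

The two examples below motivate our induction formulas. The proof in the later
sections does not depend on them.

\begin{example}[minimal counterexamples]\label{ex:minimal}
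Let $T=R_1\cup\dots\cup R_n$ be transitive, with each $R_i$ well-founded; we
read $T(s,t)$ as `$t$ is smaller than $s$'. Arguing classically, suppose that a
nonempty set $X$ has no $T$-minimal element, and let $X_1$ be the set of its
$R_1$-minimal elements. Given $s\in X$, choose an $R_1$-minimal element of
$\{t\in X\mid T(s,t)\}$. By transitivity of $T$, this element lies in $X_1$.
So $X_1$ is again nonempty and without $T$-minimal elements, but it contains no
$R_1$-step. After $n$ such rounds no steps are left at all, which is absurd.

If $X$ is the set where $P$ fails, then $X_1$ is the set where the formula
\[
  \forall_t\,(R_1(s,t)\to P(t))\to P(s)
\]
fails. So the argument only involves first-order definable sets. By working
with these formulas directly, we can also avoid classical logic.
\end{example}

\begin{example}[a non-linear order]\label{ex:nonlinear}
The two loops of Example~\ref{ex:run} are used in~\cite[Section~5]{GO} to show
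the difficulty with non-linear orders: one would like to do induction on the
maximum of the two inputs, which need not exist. Write
\[
  \Box_iP(\ol x):=\forall_{\ol y}\,(y_0<x_i\land y_1<x_i\to P(\ol y)),
\]
so that the rule of the system gives $\Box_0A\land\Box_1A\to A$. Let
$P_1:=(\Box_0A\to A)$ and $P_2:=(\Box_1P_1\to P_1)$. If $P_2$ holds everywhere,
then so does $P_1$ by induction on $x_1$, and hence so does $A$ by induction on
$x_0$.

To prove $P_2(\ol x)$, assume $\Box_1P_1(\ol x)$ and $\Box_0A(\ol x)$. The rule
gives $A(\ol x)$ once we have $\Box_1A(\ol x)$, so we show $A(\ol y)$ for all
$y_0,y_1<x_1$, by induction on $y_0$. Any $z_0,z_1<y_0$ are also smaller than
$x_1$, so the induction hypothesis yields $\Box_0A(\ol y)$. We have
$P_1(\ol y)$ by assumption, and therefore $A(\ol y)$.
\end{example}

\section{From a cyclic to an inductive proof}\label{sec:translation}

Our goal is the following result, which is Theorem~1 of~\cite{GO}.

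\begin{theorem}\label{thm:main}
If a judgment $A$ has a $\cC$-proof, then the sequent
$\ol x:\Ob(A)\vdash A(\ol x)$ has a $\Cind$-proof.
\end{theorem}

Fix a $\cC$-proof $\pi$ of $A$, and let $V$ be the finite set of isomorphism
classes of its subderivations. Each $v\in V$ determines the rule $r_v$ at its
root, and the conclusion $A_v$ of that rule. For each premise of $r_v$, draw an
edge from $v$ to the class of the corresponding immediate subderivation, and
label it with the size-change graph of that premise. Every vertex of the
resulting finite graph is reachable from the class $v_0$ of $\pi$, and every
infinite path from $v_0$ carries the same labels as some branch of $\pi$.

\subsubsection{States.}
To treat all vertices at once, we call a pair $(v,\ol x)$ with $v\in V$ and
$\ol x:\Ob(A_v)$ a \emph{state}, and let $s,t,u$ range over states. This is
only notation. A formula $\varphi(s_1,\dots,s_l)$ about states is a finite
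family of $\Cind$-formulas $\varphi_{v_1\dots v_l}(\ol x_1,\dots,\ol x_l)$, one
for each choice of vertices. Connectives act componentwise, and
\[
  \forall_s\,\varphi\quad\text{abbreviates}\quad
  \bigwedge_{v\in V}\ \forall_{\ol x:\Ob(A_v)}\ \varphi_v(\ol x),
\]
where the vertices of any other state variables are kept fixed. To prove a
sequent about states means to prove each of its components. The introduction
and elimination rules for $\forall_s$ follow from those for $\land$ and
$\forall$, so we may reason as if the states formed a single sort.

For formulas $R(s,t)$ and $P(s)$, we write
\[
  [R]P(s):=\forall_t\,(R(s,t)\to P(t)).
\]

\begin{definition}[inductive relation]
A relation $R(s,t)$ is \emph{inductive} if for every formula $P(s)$, possibly
with further free variables, $\Cind$ proves
\[
  \forall_s\,([R]P(s)\to P(s))\to\forall_s\,P(s).
\]
It is \emph{transitive} if $\Cind$ proves $R(s,t)\land R(t,u)\to R(s,u)$.
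\end{definition}

\subsubsection{The descent relation.}
An \emph{arrow} is a triple $(v,G,w)$ such that $G$ is the composite of the
labels along some nonempty path from $v$ to $w$. The set $\Arr$ of arrows is
finite, as there are finitely many size-change graphs between two finite sets.
For an arrow $g=(v,G,w)$, let $R_g(s,t)$ have the component
$\ol x\gtrsim_G\ol y$ at $(v,w)$, and the component $\bot$ at all other pairs
of vertices. We define
\[
  T(s,t):=\bigvee_{g\in\Arr}R_g(s,t).
\]

\begin{lemma}\label{lem:trans}
The relation $T$ is transitive.
\end{lemma}
\begin{proof}
If $(v,G,v')$ and $(v',H,w)$ are arrows, then so is $(v,GH,w)$, by
concatenating paths. Now apply~\eqref{eq:comp}. \qed
\end{proof}

The next lemma is our only use of the soundness condition.

\begin{lemma}\label{lem:loop}
For every arrow $(v,G,v)$, there are $k\ge1$ and $j$ such that $(j>j)\in G^k$.
\end{lemma}
\begin{proof}
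Take a cycle at $v$ with composite $G$. The path that goes from $v_0$ to $v$
and then repeats this cycle forever has a trace with infinitely many
progressing edges. Let $m$ be the length of $\Ob(A_v)$. Choose $m+1$ moments on
the trace at which a round of the cycle begins, such that the trace follows a
progressing edge between any two of them. At two of these moments the trace is
in the same position $j$. If they are $k$ rounds apart, then the part of the
trace between them shows that $(j>j)\in G^k$. \qed
\end{proof}

\begin{lemma}\label{lem:arrow}
For every arrow $g=(v,G,w)$, the relation $R_g$ is inductive.
\end{lemma}
\begin{proof}
Assume $\forall_s\,([R_g]P(s)\to P(s))$. At a vertex $v'\ne v$ the antecedent
is vacuous, so $P_{v'}$ holds everywhere. At $v$, the assumption gives
\begin{equation}\label{eq:step}
  \forall_{\ol x}\,\bigl(\forall_{\ol y}\,
  (\ol x\gtrsim_G\ol y\to P_w(\ol y))\to P_v(\ol x)\bigr).
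\end{equation}
If $w\ne v$, then $P_w$ holds everywhere, and by~\eqref{eq:step} so does $P_v$.

If $w=v$, take $k$ and $j$ from Lemma~\ref{lem:loop}. We prove $P_v(\ol x)$ by
the rule $\mathrm{ind}_{x_j}$. Since our assumption does not contain $\ol x$
free, the induction hypothesis gives $P_v(\ol y)$ for all $\ol y$ with
$y_j<x_j$. After $k$ applications of~\eqref{eq:step}, it remains to prove
$P_v(\ol y^{(k)})$ from
\[
  \ol x\gtrsim_G\ol y^{(1)}\gtrsim_G\dots\gtrsim_G\ol y^{(k)}.
\]
By~\eqref{eq:comp} we have $\ol x\gtrsim_{G^k}\ol y^{(k)}$. In particular
$y^{(k)}_j<x_j$, so the induction hypothesis applies. \qed
\end{proof}

\subsubsection{Induction on the descent relation.}
The following proposition is proved in Section~\ref{sec:union}. With it, the
whole cyclic proof becomes a single induction along $T$.

\begin{proposition}[transitive unions]\label{prop:union}
If $R_1,\dots,R_n$ are inductive and $T=R_1\lor\dots\lor R_n$ is transitive,
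then $T$ is inductive.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:main}]
The descent relation $T$ is inductive by Lemmas~\ref{lem:trans}
and~\ref{lem:arrow} and Proposition~\ref{prop:union}. Let $P(s)$ have the
components $P_v(\ol x):=A_v(\ol x)$. We prove $[T]P(s)\to P(s)$ for each state
$s=(v,\ol x)$. Assume $[T]P(s)$ and apply the rule $r_v$. Each premise
corresponds to an edge from $v$ to some $w$ with some label $G$, and asks us to
prove $A_w(\ol y)$ from $\ol x\gtrsim_G\ol y$. Since $(v,G,w)$ is an arrow, we
have $T(s,(w,\ol y))$, and so $A_w(\ol y)$ follows from the assumption. We
conclude $\forall_s\,P(s)$, whose conjunct at $v_0$ is
$\forall_{\ol x}\,A(\ol x)$. \qed
\end{proof}

\section{Induction for transitive unions}\label{sec:union}

It remains to prove Proposition~\ref{prop:union}. For a relation $R$ and a
formula $P$, define
\[
  P^R(s):=\bigl([R]P(s)\to P(s)\bigr).
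\]
Then $P(s)$ implies $P^R(s)$, and for inductive $R$ we know that
$\forall_s\,P^R(s)$ implies $\forall_s\,P(s)$. The next lemma restricts the
second fact to the states that are $T$-smaller than a given one. For $R=T$ it
is L\"ob's axiom.

\begin{lemma}[relative L\"ob axiom]\label{lem:lob}
Let $R$ be inductive, let $T$ be transitive, and suppose that $\Cind$ proves
$R(s,t)\to T(s,t)$. Then for every $P$ it proves
\[
  [T]P^R(s)\to[T]P(s).
\]
\end{lemma}
\begin{proof}
Fix $s$, assume $[T]P^R(s)$, and let $Q(t):=(T(s,t)\to P(t))$. We prove
$\forall_t\,Q(t)$ by induction along $R$, so assume $[R]Q(t)$ and $T(s,t)$. If
$R(t,u)$, then $T(s,u)$ by transitivity, and so $Q(u)$ gives $P(u)$. This shows
$[R]P(t)$. From $T(s,t)$ we also have $P^R(t)$, and hence $P(t)$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:union}]
Assume $\forall_s\,([T]P(s)\to P(s))$, and define
\[
  P_0:=P,\qquad P_i:=(P_{i-1})^{R_i}\quad(1\le i\le n).
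\]
As each $R_i$ is inductive, $\forall_s\,P_i(s)$ implies
$\forall_s\,P_{i-1}(s)$. So it suffices to prove $P_n(s)$ for arbitrary $s$.
Written out, with $\to$ associating to the right, this is
\[
  [R_n]P_{n-1}(s)\to\dots\to[R_2]P_1(s)\to[R_1]P_0(s)\to P_0(s).
\]
Assume the $n$ antecedents. Every $P_{i-1}$ implies $P_n$, so we have
$[R_i]P_n(s)$ for all $i$, and therefore $[T]P_n(s)$. Applying
Lemma~\ref{lem:lob} to $R_n,\dots,R_1$ in turn gives
$[T]P_{n-1}(s),\dots,[T]P_0(s)$. Our initial assumption now yields $P_0(s)$.
\qed
\end{proof}

\begin{remark}
This section uses only the logical rules, so it applies to any intuitionistic
first-order theory. It also covers a transitive $T$ that is merely contained in
$R_1\lor\dots\lor R_n$. Indeed, $[R_i]P$ implies $[R_i\land T]P$, so each
$R_i\land T$ is inductive, and the union of these relations is equivalent to
$T$. This is the termination theorem for induction schemes, without the
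arithmetic and decidability assumptions of~\cite{BTint}.
\end{remark}

\section{Conclusion}

We have reproved the translation theorem of Grotenhuis \& Otten for arbitrary
cyclic proof systems, with the same target system. In place of reset proofs,
induction orders and well-organized representations, the proof uses one finite
set $\Arr$ and one recursion $P_i=([R_i]P_{i-1}\to P_{i-1})$. The arrows can be
listed in any order.

Once the finite graph of $\pi$ is given, the argument is also constructive in
the metatheory: $\Arr$ is computed by closing the edges under composition, and
Lemma~\ref{lem:loop} applies the finite pigeonhole principle to an ultimately
periodic branch. In contrast, the proof in~\cite{GO} uses K\"onig's lemma.

\paragraph{Future work.}
Our proof is short, but the induction formulas that it produces can be large.
The number $n$ of arrows can be exponential in the size of the cyclic proof,
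and $P_n$ contains $2^n$ occurrences of $P$ unless subformulas are shared. It
would be useful to know how far this can be reduced. Moreover, we apply each
rule $r_v$ once, inside a general induction principle, whereas the translation
of~\cite{GO} keeps the shape of an unfolding of $\pi$. That shape is not part
of Theorem~\ref{thm:main}, but it motivates their proposed application to
dependent type theory. We leave open which definitional equalities of a
recursive function survive the present translation.

\end{document}
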